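\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{}[theorem]

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}

\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=2pt,topsep=4pt}
\title[A short proof of the unavoidable-flats theorem]{A short proof of the unavoidable-flats theorem for matroids excluding a uniform minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
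Ge proved that, once a uniform minor is excluded, a simple matroid of large enough rank has a large flat that is free, a projective geometry, or an affine geometry. We give a short direct proof. It uses no growth-rate theorem, and it reproves the representable case, due to Geelen, Kroeker, and Nelson, rather than assuming it.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Ge~\cite[Theorem~1.3]{Ge26} recently determined which flats must occur in a large matroid that excludes a uniform minor.

\begin{theorem}\label{thm:main}
Given integers $1\le a\le b$ and $n\ge1$, there is an integer $R_{\ref{thm:main}}(a,b,n)$ with the following property. If $M$ is a simple matroid of rank at least $R_{\ref{thm:main}}(a,b,n)$ and $M$ has no $U_{a,b}$-minor, then some rank-$n$ flat of $M$ is free, or is isomorphic to $\PG(n-1,q)$ or $\AG(n-1,q)$ for a prime power $q$.
\end{theorem}

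This was proved earlier for matroids representable over a fixed prime field by Geelen and Kroeker~\cite{GK24}, and over any fixed finite field by Geelen, Kroeker, and Nelson~\cite{GKN26}. Ge's proof rests on three substantial results. The growth-rate theorem for covering numbers of Geelen and Nelson~\cite{GN15}, as refined by Nelson~\cite{N15}, supplies a projective geometry minor. A structural result on matroids with a spanning projective geometry~\cite[Lemma~7.2]{GN17} then leads to a representable flat, and the main theorem of~\cite{GKN26} is applied in that flat.

The proof given here uses none of these. We quote only two classical theorems: Kung's bound on the size of a matroid with no long line as a minor, with its case of equality, and the Ramsey theorem for colorings of the points of a finite geometry.

For $s\ge2$, write $\cB(s)$ for the class of matroids that do not have $U_{s,2s}$ as a minor. When $s=\max\{2,a,b-a\}$, the matroid $U_{a,b}$ is a minor of $U_{s,2s}$. So it is enough to prove the following version of Theorem~\ref{thm:main}, which includes Ge's bound on the field~\cite[Theorem~4.1]{Ge26}.

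\begin{theorem}\label{thm:balanced}
Given integers $s\ge2$ and $n\ge1$, there is an integer $R_{\ref{thm:balanced}}(s,n)$ with the following property. If $M\in\cB(s)$ is simple and has rank at least $R_{\ref{thm:balanced}}(s,n)$, then some rank-$n$ flat of $M$ is free, or is isomorphic to $\PG(n-1,q)$ or $\AG(n-1,q)$ for a prime power $q<2s$.
\end{theorem}

The idea is to follow the size of a smallest rank-$t$ flat through a sequence of contractions. This size is bounded and never decreases, so some contraction leaves it unchanged. Suppose that every rank-$t$ flat has a $U_{2,q+1}$-minor. Lemma~\ref{lem:net} shows that such a contraction yields a minor of large rank in which every line has at least $q+1$ points. If $U_{2,q+2}$ is excluded, that minor is a projective geometry, and two applications of the Ramsey theorem give the required flat.

Tracking smallest flats under contraction is the strategy of Geelen and Kroeker~\cite[Lemmas~2.4 and~3.2]{GK24}, and it is used again in~\cite{GKN26}. Both papers use a representation over a field of characteristic $p$ to obtain an affine geometry over $\GF(p)$. The closest precedent for Lemma~\ref{lem:net} is~\cite[Lemma~2.3]{GK24}, which, following Kelly, examines three concurrent lines. Our main new step is to use all $q+1$ points of a line minor and then contract a basis. This produces the geometry over the correct field without any representation.

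Section~\ref{sec:preliminaries} collects the quoted theorems and some elementary lemmas. Section~\ref{sec:rich} finds the minor whose lines are all long, and Section~\ref{sec:lifting} passes from this minor to a flat. Theorem~\ref{thm:balanced} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:consequences} deduces two earlier results on representability.

\section{Preliminaries}\label{sec:preliminaries}

Matroids are finite, and undefined terms are as in Oxley~\cite{Oxley}. A parallel class consists of nonloops and may be a singleton. The simplification $\si(M)$ is a restriction of $M$ to one element from each parallel class. We often identify a flat with the restriction to it. Sets $X$ and $Y$ are \emph{skew} when $r(X\cup Y)=r(X)+r(Y)$. If $M$ is simple and $r(M)\ge t$, then $g_t(M)$ denotes the least number of elements in a rank-$t$ flat of $M$. A matroid is \emph{$q$-rich} if it is simple and each of its lines has at least $q+1$ elements.

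The first quoted result is due to Kung~\cite{Kung}; see also~\cite[Section~14.10]{Oxley}. The inequality is an easy induction, and the case of equality comes from the Veblen--Young coordinatization theorem.

\begin{theorem}\label{thm:kung}
Let $q\ge2$ be an integer, and let $M$ be a simple rank-$r$ matroid with no $U_{2,q+2}$-minor. Then $|E(M)|\le(q^r-1)/(q-1)$. If equality holds and $r\ge4$, then $q$ is a prime power and $M\cong\PG(r-1,q)$.
\end{theorem}

The second is the case of points in the theorem of Graham, Leeb, and Rothschild~\cite{GLR}. Its affine part also follows from the Hales--Jewett theorem~\cite{HJ}.

\begin{theorem}\label{thm:ramsey}
Given a prime power $q$ and integers $n,c\ge1$, there is an integer $N_{\ref{thm:ramsey}}(q,n,c)$ such that, for $m\ge N_{\ref{thm:ramsey}}(q,n,c)$, every $c$-coloring of the elements of $\PG(m-1,q)$ or of $\AG(m-1,q)$ has a monochromatic rank-$n$ flat.
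\end{theorem}

Let $K_s=\binom{2s-1}{s-1}$. The next bound is due to Geelen and Kabell~\cite{GKab}. We recall its short proof, as given in~\cite[Section~2]{GN15}.

\begin{proposition}\label{prop:cover}
If $M\in\cB(s)$ has rank $r\ge s$, then $E(M)$ is a union of at most $K_s^{r-s+1}$ sets of rank at most $s-1$.
\end{proposition}
\begin{proof}
If $r=s$, extend a basis to a maximal set $X$ with $M|X\cong U_{s,|X|}$. Then $|X|<2s$, and the closures of the $(s-1)$-element subsets of $X$ cover $E(M)$. If $r>s$, apply induction to $M/e$ for a nonloop $e$. This covers $E(M)$ by at most $K_s^{r-s}$ sets of rank at most $s$, and each of these is covered by at most $K_s$ sets of rank at most $s-1$.
\end{proof}

The following standard facts let us move between a matroid and its contractions.

\begin{proposition}\label{prop:skew}
Let $M$ be a simple matroid, and let $C\subseteq E(M)$.
\begin{enumerate}
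\item If $X$ is skew to $C$, then $X\cap C=\emptyset$ and $(M/C)|X=M|X$. In particular, $X$ contains no loop of $M/C$ and at most one element of each parallel class of $M/C$.
\item If $I$ is independent in $M/C$, then $\cl_M(I)$ is skew to $C$.
\item Every rank-$t$ flat of $\si(M/C)$ has a restriction isomorphic to a rank-$t$ flat of $M$. In particular, $g_t(\si(M/C))\ge g_t(M)$ when $r(M/C)\ge t$.
\end{enumerate}
\end{proposition}
\begin{proof}
By submodularity, each subset of a set skew to $C$ is skew to $C$, and (i) follows. For (ii), note that $r_M(\cl_M(I)\cup C)=r_M(I\cup C)=|I|+r_M(C)$. For (iii), let $I$ be a basis of the given flat, and apply (ii) and (i) to $\cl_M(I)$.
\end{proof}

\subsection{Small flats and large parallel classes}

Lines of a matroid in $\cB(s)$ can be arbitrarily long. Nevertheless, some rank-$t$ flat is small.

\begin{lemma}\label{lem:small}
Let $a,h\ge1$ and $t\ge0$ be integers, and let $M$ be a simple matroid of rank at least $at$. If $E(M)$ is a union of at most $h$ sets of rank at most $a$, then $g_t(M)\le ht$.
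\end{lemma}
\begin{proof}
We use induction on $a+t$. The case $t=0$ is trivial, and so is the case $a=1$, where $|E(M)|\le h$. Otherwise, $M$ has a rank-$(t-1)$ flat $F$ with $|F|\le h(t-1)$. If $M/F$ has a parallel class $X$ with $|X|\le h$, then $F\cup X$ is a rank-$t$ flat with at most $ht$ elements.

So assume that every parallel class of $M/F$ has more than $h$ elements. Then each class has two elements in a common member of the cover. By Proposition~\ref{prop:skew}(i), this member is not skew to $F$, so its rank drops to at most $a-1$ when $F$ is contracted. Choosing the representatives of the classes from such members, we see that $\si(M/F)$ is covered by at most $h$ sets of rank at most $a-1$. It has rank at least $(a-1)t$. By induction and Proposition~\ref{prop:skew}(iii), $g_t(M)\le g_t(\si(M/F))\le ht$.
\end{proof}

Applying Proposition~\ref{prop:cover} and Lemma~\ref{lem:small} to a flat of rank $st$ gives the bound we need.

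\begin{corollary}\label{cor:small}
If $t\ge1$ and $M\in\cB(s)$ is simple with $r(M)\ge st$, then $g_t(M)\le tK_s^{st}$.
\end{corollary}

The next proof repeatedly contracts a maximal independent flat. This device is due to Nelson and Norin~\cite{NN21} and also appears in~\cite[Lemma~2.6]{Ge26}.

\begin{lemma}\label{lem:classes}
Let $t\ge1$ and $m\ge0$ be integers, and let $M$ be a simple matroid in which no rank-$t$ flat is independent. Then there is a set $Z\subseteq E(M)$ with $|Z|\le tm$ such that every parallel class of $M/Z$ has rank greater than $m$ in $M$.
\end{lemma}
\begin{proof}
For $m=0$, take $Z=\emptyset$. For $m>0$, let $S$ be a maximal independent flat. Subsets of $S$ are also independent flats, so $|S|<t$. By maximality, every parallel class of $M/S$ has at least two elements. By Proposition~\ref{prop:skew}(iii), no rank-$t$ flat of $M'=\si(M/S)$ is independent. Let $Z'$ be the set given by induction for $M'$ and $m-1$, and let $Z=S\cup Z'$.

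Let $X$ be a parallel class of $M/Z$. Then $X\cap E(M')$ is a parallel class of $M'/Z'$, so $r_{M/S}(X)\ge m$. Since $X$ is a union of parallel classes of $M/S$, it is not skew to $S$, by Proposition~\ref{prop:skew}(i). Hence $r_M(X)>m$.
\end{proof}

\section{Rich minors from smallest flats}\label{sec:rich}

We first treat a contraction that does not increase $g_t$. This is the main step of the proof.

\begin{lemma}\label{lem:net}
Let $t,q\ge2$ and $m\ge1$ be integers, and let $M$ be a simple matroid in which every rank-$t$ flat has a $U_{2,q+1}$-minor. Let $Z\subseteq E(M)$ satisfy $r(M/Z)\ge t$ and $g_t(\si(M/Z))=g_t(M)$, and suppose that every parallel class of $M/Z$ has rank greater than $m$ in $M$. Then there is a $t$-element set $B$ such that $M/B$ has a $q$-rich restriction of rank at least $m$.
\end{lemma}
\begin{proof}
Let $F$ be a rank-$t$ flat of $M/Z$ that contains exactly $g_t(M)$ parallel classes. By Proposition~\ref{prop:skew}(iii), $(M/Z)|F$ has a $U_{2,q+1}$-minor. Thus there are a $(t-2)$-element set $D\subseteq F$ and elements $x_0,\ldots,x_q\in F-D$ such that $D\cup\{x_i,x_j\}$ is a basis of $(M/Z)|F$ whenever $i\ne j$. Let $X_i$ be the parallel class of $M/Z$ containing $x_i$, and let
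\[
N=(M/D)|(X_0\cup\cdots\cup X_q).
\]
We call $X_0,\ldots,X_q$ the \emph{parts} of $N$.

\begin{sublemma}\label{claim:net}
If $u$ and $v$ lie in different parts, then $\{u,v\}$ is independent in $N$, and $\cl_N(\{u,v\})$ meets every part.
\end{sublemma}

Indeed, $D\cup\{u,v\}$ is a basis of $(M/Z)|F$. So its closure in $M$ is a rank-$t$ flat of $M$, and has at least $g_t(M)$ elements. By Proposition~\ref{prop:skew}(i) and (ii), these elements lie in distinct parallel classes of $(M/Z)|F$. There are only $g_t(M)$ such classes, so all of them are met. This proves~\ref{claim:net}.

Let $B=D\cup\{x_0,x_1\}$ and $G=\si(N/\{x_0,x_1\})$, so that $G$ is a restriction of $M/B$. The set $D\cup\{x_1\}$ is independent in $M/(Z\cup\{x_0\})$, and $X_0\subseteq\cl_M(Z\cup\{x_0\})$. Hence $X_0$ is skew to $D\cup\{x_1\}$ in $M$, and $r(G)=r(N/x_1)-1\ge r_M(X_0)-1\ge m$.

To see that $G$ is $q$-rich, let $u$ and $v$ be distinct elements of $G$. Choose $w\in\{x_0,x_1\}$ outside the part containing $u$. There are at least three parts, so by~\ref{claim:net} there is an element $u'\in\cl_N(\{u,w\})$ outside the parts containing $v$ and $w$. Then $\{u',w\}$ and $\{u,w\}$ span the same line of $N$. Therefore $\{u',v\}$ and $\{u,v\}$ span the same line of $N/\{x_0,x_1\}$.

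By~\ref{claim:net} again, $\cl_N(\{u',v\})$ contains an element from each part, and these elements form a $U_{2,q+1}$-restriction of $N$. This restriction is skew to $\{x_0,x_1\}$, so it is also a restriction of $N/\{x_0,x_1\}$. Thus the line of $G$ through $u$ and $v$ has at least $q+1$ elements.
\end{proof}

Since $g_t$ is bounded, we soon meet a contraction of this kind. The function $f$ below allows the rank of the rich minor to be large in terms of the number of elements contracted.

\begin{lemma}\label{lem:rich}
Let $s,t,q\ge2$ be integers, and let $f\colon\mathbb Z_{\ge0}\to\mathbb Z_{>0}$. Let $M\in\cB(s)$ be a simple matroid in which every rank-$t$ flat has a $U_{2,q+1}$-minor. If $r(M)$ is large enough in terms of $s$, $t$, and $f$, then there are an integer $c$ and a set $C\subseteq E(M)$ with $|C|\le c$ such that $M/C$ has a $q$-rich restriction of rank at least $f(c)$.
\end{lemma}
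\begin{proof}
Let $d=tK_s^{st}$ and $c_0=0$. For $i\ge0$, let $m_i=f(c_i+t)$ and $c_{i+1}=c_i+tm_i$. Assume that $r(M)\ge c_d+st$.

Starting with $M_0=M$, we define simple matroids $M_1,\ldots,M_d$. By Proposition~\ref{prop:skew}(iii), every rank-$t$ flat of each $M_i$ will have a $U_{2,q+1}$-minor, and so will be dependent. Given $M_i$, use Lemma~\ref{lem:classes} to choose $Z_i$ with $|Z_i|\le tm_i$ such that every parallel class of $M_i/Z_i$ has rank greater than $m_i$ in $M_i$. Let $M_{i+1}=\si(M_i/Z_i)$.

Each $M_i$ has rank at least $r(M)-c_i\ge st$. By Proposition~\ref{prop:skew}(iii) and Corollary~\ref{cor:small},
\[
1\le g_t(M_0)\le g_t(M_1)\le\cdots\le g_t(M_d)\le d.
\]
Hence $g_t(M_{i+1})=g_t(M_i)$ for some $i<d$. Lemma~\ref{lem:net} gives a $t$-element set $B$ such that $M_i/B$ has a $q$-rich restriction of rank at least $m_i$. Take $C=Z_0\cup\cdots\cup Z_{i-1}\cup B$ and $c=c_i+t$.
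\end{proof}

\section{Geometric flats from rich minors}\label{sec:lifting}

The following lemma is a representation-free form of the concluding argument of Geelen and Kroeker~\cite[Section~3]{GK24}. They color elements by columns of a matrix; we color them by parallel classes of a contraction.

\begin{lemma}\label{lem:flat}
Given integers $q\ge2$, $n\ge1$, and $c\ge0$, there is a positive integer $m=m_{\ref{lem:flat}}(q,n,c)$ with the following property. Let $M$ be a simple matroid with no $U_{2,q+2}$-minor, and let $C\subseteq E(M)$ with $|C|\le c$. If $M/C$ has a $q$-rich restriction of rank at least $m$, then $q$ is a prime power and $M$ has a flat isomorphic to $\PG(n-1,q)$ or $\AG(n-1,q)$.
\end{lemma}
\begin{proof}
If $q$ is a prime power, let $k=N_{\ref{thm:ramsey}}(q,n,2)+1$ and $m=\max\{4,N_{\ref{thm:ramsey}}(q,k,q^{c+1})\}$. Otherwise let $m=4$. Flats of $q$-rich matroids are $q$-rich, so we may take a $q$-rich restriction $G$ of $\si(M/C)$ of rank exactly $m$.

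Let $W$ be a hyperplane of $G$. The lines joining an element outside $W$ to the elements of $W$ are distinct, so $|E(G)|\ge1+q|W|$. By induction on the rank, $|E(G)|\ge(q^m-1)/(q-1)$. Now apply Theorem~\ref{thm:kung} to the closure of $E(G)$ in $\si(M/C)$. We find that $E(G)$ is a flat of $\si(M/C)$, that $q$ is a prime power, and that $G\cong\PG(m-1,q)$.

Let $I$ be a basis of $G|W$, and let $A=E(G)-W$, so that $G|A\cong\AG(m-1,q)$. In $M/I$, the set $A$ contains no loops and has rank at most $(m+c)-(m-1)=c+1$. By Theorem~\ref{thm:kung}, it meets at most $q^{c+1}$ parallel classes of $M/I$. By Theorem~\ref{thm:ramsey}, one of these classes contains a rank-$k$ flat of $G|A$. This flat is $Q-W$ for some rank-$k$ flat $Q$ of $G$.

Choose $x\in Q-W$, and let $H=\cl_M(I\cup\{x\})$. Then $Q-W\subseteq H$. The set $I\cup\{x\}$ is a basis of $G$, so $(M/C)|H=M|H$ by Proposition~\ref{prop:skew}(i) and (ii). Since $E(G)$ is a flat of $\si(M/C)$, we can identify each element of $H$ with the element of $G$ in the same parallel class of $M/C$. Then $M|H=G|H$. As $H$ is a flat of $M$, so is $H\cap Y$ for every flat $Y$ of $G$.

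The flat $Q\cap W$ is a projective geometry of rank $k-1$. Color its elements according to whether they belong to $H$. By Theorem~\ref{thm:ramsey}, it has a monochromatic rank-$n$ flat $Y$. If $Y\subseteq H$, then $Y$ is a flat of $M$ isomorphic to $\PG(n-1,q)$. Otherwise $Y\cap H=\emptyset$. In this case, let $Y_0$ be a hyperplane of $G|Y$, and let $Y_1=\cl_G(Y_0\cup\{x\})$. Then $Y_1-Y_0\subseteq Q-W\subseteq H$, so $H\cap Y_1=Y_1-Y_0$ is a flat of $M$ isomorphic to $\AG(n-1,q)$.
\end{proof}

\section{The proof of the unavoidable-flats theorem}\label{sec:proof}

It remains to choose $q$. We make an extremal choice of line length, much as an extremal field order is chosen in~\cite[Lemma~3.1]{Ge26}.

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
Flats of free matroids, projective geometries, and affine geometries are of the same type, so we may assume that $n\ge s$. If $q\ge2s$ is a prime power, then the vectors $(1,\alpha,\ldots,\alpha^{s-1})$ with $\alpha\in\GF(q)$ give a $U_{s,q}$-restriction of $\AG(n-1,q)$, and hence of $\PG(n-1,q)$. So the bound $q<2s$ is automatic.

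Let $\cC$ be the class of simple matroids in $\cB(s)$ in which no rank-$n$ flat is free or is a projective or affine geometry over a finite field. This class is closed under restriction to flats. Assume that its members have unbounded rank.

Call an integer $q\ge2$ \emph{forced} if, for some $t\ge2$, every rank-$t$ member of $\cC$ has a $U_{2,q+1}$-minor. In that case, every rank-$t$ flat of every member of $\cC$ has such a minor, so Lemma~\ref{lem:rich} applies to all members of large enough rank. The integer $2$ is forced, with $t=n$, since a simple matroid that is not free has a $U_{2,3}$-minor.

\begin{sublemma}\label{claim:forced}
Every forced integer $q$ is less than $K_s$.
\end{sublemma}

Lemma~\ref{lem:rich}, with $f$ constantly equal to $s$, shows that $\cB(s)$ contains a $q$-rich matroid of rank $s$. By Proposition~\ref{prop:cover}, this matroid is covered by at most $K_s$ hyperplanes. Take a minimal such cover and a member $H$ of it. Let $x$ be an element covered only by $H$, and let $y\notin H$. No member of the cover contains both $x$ and $y$, so each member contains at most one element of the line through them. Thus $q+1\le K_s$, which proves~\ref{claim:forced}.

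Let $q$ be the largest forced integer. Since $q+1$ is not forced, $\cC$ has members of arbitrarily large rank with no $U_{2,q+2}$-minor. Apply Lemma~\ref{lem:rich} to such a member $M$, with $f(c)=m_{\ref{lem:flat}}(q,n,c)$. By Lemma~\ref{lem:flat}, $M$ has a flat isomorphic to $\PG(n-1,q)$ or $\AG(n-1,q)$. This contradicts $M\in\cC$.
\end{proof}

\section{Consequences for representability}\label{sec:consequences}

The proof in~\cite{Ge26} passes through two statements about representability. Both now follow from the main theorem. The first is~\cite[Theorem~1.5]{Ge26}.

\begin{corollary}
Let $s,t\ge2$. A matroid in $\cB(s)$ of large enough rank has a rank-$t$ flat that is representable over a field of order less than $2s$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:balanced} to the simplification, and take the closure of the resulting flat. Free matroids are binary, and adding loops and parallel elements preserves representability.
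\end{proof}

The second is the main theorem of~\cite{GKN26}.

\begin{corollary}
Let $\mathbb F$ be a finite field, and let $n\ge1$. A simple $\mathbb F$-representable matroid of large enough rank has a rank-$n$ flat that is free, or is a projective or affine geometry over a subfield of $\mathbb F$.
\end{corollary}
\begin{proof}
We may assume that $n\ge4$. The matroid has no $U_{2,|\mathbb F|+2}$-minor, so Theorem~\ref{thm:main} applies. Both $\PG(n-1,q)$ and $\AG(n-1,q)$ have $\PG(2,q)$ as a minor, and this plane is $\mathbb F$-representable only if $\GF(q)$ is a subfield of $\mathbb F$.
\end{proof}

\medskip
\noindent\textbf{AI declaration.} This paper, including its proofs, was written by an AI system.

\begin{thebibliography}{99}

\bibitem{Ge26}
W.~Ge, \emph{Unavoidable flats in matroids excluding a uniform minor}, arXiv:2610.41096 (2026).

\bibitem{GKab}
J.~Geelen and K.~Kabell, \emph{The Erd\H{o}s--P\'osa property for matroid circuits}, J. Combin. Theory Ser. B \textbf{99} (2009), 407--419.

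\bibitem{GK24}
J.~Geelen and M.~E.~Kroeker, \emph{Unavoidable flats in matroids representable over prime fields}, arXiv:2309.15185 (2023).

\bibitem{GKN26}
J.~Geelen, M.~E.~Kroeker, and P.~Nelson, \emph{Unavoidable flats in $\GF(q)$-representable matroids}, arXiv:2610.22135 (2026).

\bibitem{GN15}
J.~Geelen and P.~Nelson, \emph{Projective geometries in exponentially dense matroids.~I}, J. Combin. Theory Ser. B \textbf{113} (2015); arXiv:1209.1496.

\bibitem{GN17}
J.~Geelen and P.~Nelson, \emph{The structure of matroids with a spanning clique or projective geometry}, J. Combin. Theory Ser. B \textbf{127} (2017); arXiv:1602.05132.

\bibitem{GLR}
R.~L.~Graham, K.~Leeb, and B.~L.~Rothschild, \emph{Ramsey's theorem for a class of categories}, Adv. Math. \textbf{8} (1972), 417--433.

\bibitem{HJ}
A.~W.~Hales and R.~I.~Jewett, \emph{Regularity and positional games}, Trans. Amer. Math. Soc. \textbf{106} (1963), 222--229.

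\bibitem{Kung}
J.~P.~S.~Kung, \emph{Extremal matroid theory}, in Graph Structure Theory (Seattle, 1991), Contemp. Math. \textbf{147}, Amer. Math. Soc., 1993, 21--61.

\bibitem{N15}
P.~Nelson, \emph{Projective geometries in exponentially dense matroids.~II}, J. Combin. Theory Ser. B \textbf{113} (2015); arXiv:1306.0244.

\bibitem{NN21}
P.~Nelson and S.~Norin, \emph{The smallest matroids with no large independent flat}, Electron. J. Combin. \textbf{28} (2021); arXiv:1909.02045.

\bibitem{Oxley}
J.~Oxley, \emph{Matroid Theory}, second edition, Oxford University Press, 2011.

\end{thebibliography}

\end{document}
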